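# Complete spin holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exchange scattering by magnetic neighbors leaves a trace in the angular intensity pattern of photoelectrons from a spin-orbit split core level. Timmermans, Trammell and Hannon showed that this trace survives in unpolarized light. Using point symmetry and single-scattering theory, they extracted all but the totally symmetric spin modes. We prove that neither symmetry nor single scattering is needed, and that no mode need be lost. For an open dense set of background potentials, one spin-integrated hologram, recorded at one energy in any cone of directions, determines all $3N$ components of $N$ neighboring spins. This holds for the exact Schrödinger equation, for every spin-orbit split subshell, and for any polarization of the light, or none. The error in the spins is at most proportional to the error in the hologram, and $6N+1$ detector directions suffice. For $p_{1/2}$ emission and exchange in finitely many orbitals we also give a closed-form inversion, consisting of a linear filter followed by one $3\times3$ eigenvector problem per atom.

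## I. Introduction

An electron ejected from a core level reaches the detector both directly and by way of the surrounding atoms. Its intensity pattern $I(\hat R)$ is therefore a hologram of the surroundings [1]. When those atoms are magnetic, exchange scattering writes their spins into the pattern, and one may hope to read them without an electron polarimeter.

Fadley and co-workers did this by using the multiplet-split levels of a magnetic atom as an internal source of polarized electrons [2]. Timmermans, Trammell and Hannon [3] found that a filled spin-orbit split subshell serves as well, even in unpolarized light. They removed the charge signal by projecting the hologram onto the irreducible representations of the site group $C_{nv}$. This gives $3n-1$ of the $3n$ spin components of a star of $n$ atoms, and $6n-3$ of the $6n$ components of a star of $2n$ atoms. The totally symmetric modes are lost, and a site without symmetry gives nothing. Moreover, the step from projected holograms to spins rests on single scattering of plane waves.

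Later work has used dichroism in photoelectron diffraction to find the magnetization or Néel orientation of the emitting atoms [4], and multiple-scattering patterns are now computed routinely [5]. We know of no proof, however, that fitting the neighbors' spins to such a pattern has only one solution. The phase of the wave is not recorded, and we shall see that different spin structures can indeed give identical holograms.

Here we show that such coincidences are exceptional. For a generic background, a single hologram distinguishes *every* spin structure from every other, collinear or not, at any strength of scattering. We also show how the spins can be computed without iteration.

Several ingredients have precedents. A known distant scatterer is used for phase retrieval in Ref. [6], with several exposures. In our argument it is only a device of proof, and one pattern is recorded. The dimension counting is that of Whitney's embedding theorem [7]. Given uniqueness, the sufficiency of $2d+1$ measurements for $d$ parameters is Sontag's principle [8]. Treating intensities as linear in a Gram matrix is standard in phase retrieval [9]. So, in multiple-scattering imaging, is finding the induced sources before the scatterers [10].

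Section II sets up the exact hologram. Section III contains the main result and its proof, and Section IV applies it to a $C_{4v}$ site. Section V gives the closed-form inversion. Section VI treats adatoms, for which the background need not be generic. We conclude in Section VII. An estimate for high partial waves is left to the Appendix.

## II. Electron Holograms with Multiple Scattering

With $\hbar^2/2m=1$, the photoelectron wave is the outgoing solution of

$$\Big(-\nabla^2+V+\sum_{i=1}^N w_i\,X_i-k^2\Big)u=J,\qquad X_i=q_i+\boldsymbol\sigma\cdot\mathbf s_i .\tag{1}$$

Here $V(\mathbf x)$ is the charge potential, with $\operatorname{Im}V\le0$ describing inelastic loss. The real function $w_i(\mathbf x)$ is the profile of the magnetic shell of atom $i$. The vector $\mathbf s_i$ is its average spin, and the real number $q_i$ allows for an uncertain charge in that shell. All potentials are square integrable and vanish outside a fixed large ball.

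The source atom occupies a sphere about the origin, which contains the core orbital. In this sphere the $w_i$ vanish and $V=v_0(r)$, with $\operatorname{Re}v_0\le0$ and $v_0\not\equiv0$. The source term $J$ is $\hat\epsilon\cdot\mathbf x$ times a core spinor of the subshell $(l_c,j_c)$.

The sublevels of the subshell add incoherently, as do the pure components $\hat\epsilon$ of partially polarized light. We stack all these waves, each multiplied by the square root of its weight, into one vector $u$. It lies in a finite-dimensional space $\mathcal H$ on which $\boldsymbol\sigma$ acts through the photoelectron spin. Writing $u\sim\Psi(\hat R)e^{ikR}/R$, we define the coherence function and the hologram by

$$C(\hat R,\hat R')=\langle\Psi(\hat R),\Psi(\hat R')\rangle,\qquad I(\hat R)=C(\hat R,\hat R).\tag{2}$$

Only $I$ is measured.

We use two standard facts [11]. First, Eq. (1) has exactly one outgoing solution. It depends analytically on the potentials in the $L^2$ norm, and $\Psi$ is analytic in $\hat R$. Second, by Rellich's lemma, an outgoing free wave on a connected open neighborhood of infinity is determined by its far-field amplitude. An outgoing wave that is free in all space vanishes.

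**The primary wave.** Outside its sphere, the isolated source atom emits $\sum\chi_{lm}h_l(kr)Y_{lm}$, with $\chi_{lm}\in\mathcal H$ and $l=l_c\pm1$. Let $\mathcal S\subset\mathcal H$ be the span of the $\chi_{lm}$. We assume that $l_c\ge1$ and that the radial matrix element to $l_c+1$ is nonzero. Then, for real $q$ and $\mathbf s$ and for any light,

$$\langle f',(q+\boldsymbol\sigma\cdot\mathbf s)f\rangle=0\ \text{ for all } f,f'\in\mathcal S\quad\Longrightarrow\quad q=0,\ \mathbf s=0.\tag{3}$$

This sharpens the observation of Ref. [3] that the spin interference matrix element does not vanish.

To prove (3), quantize along $\mathbf s$. The projector on the subshell $j_c=l_c\pm\frac12$ is $(j_c+\frac12\pm\mathbf L\cdot\boldsymbol\sigma)/(2l_c+1)$. Taking the spin trace gives

$$\langle\chi_{l_c+1,m'},(q+|\mathbf s|\sigma_z)\chi_{l_c+1,m'}\rangle=\sum_{m+\nu=m'}p_\nu\,c_{m\nu}\big[(2j_c+1)q\pm2|\mathbf s|m\big].\tag{4}$$

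Here $p_\nu$ is the weight of the spherical component $\nu=0,\pm1$ of the light, $|m|\le l_c$, and every $c_{m\nu}$ is positive. Let $\nu_+$ and $\nu_-$ be the largest and smallest $\nu$ with $p_\nu>0$. For $m'=l_c+\nu_+$ only $m=l_c$ contributes, and for $m'=-l_c+\nu_-$ only $m=-l_c$ does. The two brackets vanish together only if $q=|\mathbf s|=0$.

**Partial waves.** By a *vacuum channel* we mean a connected open set $\mathcal O$ on which all potentials vanish, and which contains the exterior of the large ball and a thin shell around each atomic sphere under consideration. Every muffin-tin potential with separated spheres has one. In the shell around sphere $i$, with $r$ measured from its center,

$$u=\sum_{lm}\big[a_{i,lm}\,j_l(kr)+b_{i,lm}\,h_l(kr)\big]Y_{lm}.\tag{5}$$

For the source atom, $i=0$, whose scattering coefficients are $t_{0,l}$,

$$b_{0,lm}=\chi_{lm}+t_{0,l}\,a_{0,lm}.\tag{6}$$

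By Rellich's lemma, each of $a_{i,lm}$, $b_{i,lm}$ and $\chi_{lm}$ is obtained by applying a fixed scalar linear functional to $\Psi$, component by component. Apply two such functionals to the two arguments of $C$. We see that *$C$ determines linearly all inner products among the vectors $a$, $b$ and $\chi$*. The same functionals turn a derivative of $C$ with respect to the spins into the derivatives of these inner products.

## III. Spin Analysis without Symmetry

We consider two models. In each, the unknown is a vector $\theta$ of $d$ real parameters, and everything else is known.

* **(A) Spherical atoms.** The magnetic atoms occupy closed spheres, disjoint from each other and from the source sphere. In each, $V$ is a fixed radial function. The profile $w_i\ge0$ is fixed, radial, nonzero and confined to its sphere, and $q_i=0$. The unknowns are the spins, so $d=3N$. The *background* is $V$ in the rest of the large ball, including any nonmagnetic atoms.
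* **(B) General atoms.** The profiles have any shape and may overlap. Both $q_i$ and $\mathbf s_i$ are unknown, so $d=4N$. The *background* consists of $V$ and the $w_i$ outside the source sphere.

Fix the energy, the subshell, the light, and an open set $\mathcal D$ of detector directions. Fix any bound $S$, and let $\Theta$ be the set of $\theta$ with all $|\mathbf s_i|,|q_i|\le S$. We call a background *complete* if there is a constant $c>0$ such that

$$\|I_\theta-I_{\theta'}\|_{L^2(\mathcal D)}\ge c\,|\theta-\theta'|\qquad\text{for all }\theta,\theta'\in\Theta.\tag{7}$$

**Result 1.** *In either model the following hold.*

*(a) The complete backgrounds form an open dense set in the $L^2$ norm. The same is true within the class of backgrounds having any given $C_{nv}$ symmetry.*

*(b) Suppose a background has a vacuum channel. There is a finite-dimensional space of smooth real corrections, respecting the symmetry if desired, such that almost every sufficiently small correction makes it complete.*

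*(c) For a complete background and almost every choice of $2d+1$ directions in $\mathcal D$, an inequality of the form (7) holds for the intensities in those directions alone.*

Spin-orbit splitting is necessary as well as sufficient here. For an $s$ level, or an unresolved doublet, a common rotation of all spins can be absorbed into a unitary mixing of the core states. It leaves $I$ unchanged, so no background is complete.

We first show that the coherence function fixes the spins. We then show that a weak distant potential converts coherence into intensity. A dimension count finishes the proof. In Subsections A and B the background has a vacuum channel.

### A. Spins from the Coherence Function

Consider model (A). We claim that $C_\theta=C_{\theta'}$ implies $\theta=\theta'$, and that the derivative of $C$ along any nonzero direction $\dot\theta$ is nonzero.

Fix one magnetic atom, drop its index, and put $\rho=|\mathbf s|^2$. The atom scatters the two eigenstates of $\boldsymbol\sigma\cdot\mathbf s$ independently, so

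$$b_{lm}=\big[\alpha_l(\rho)+\beta_l(\rho)\,\boldsymbol\sigma\cdot\mathbf s\big]a_{lm}.\tag{8}$$

The Appendix shows that $t_{0,l}\ne0$ for large $l$. It also gives numbers $\gamma_l\neq0$ such that, uniformly for $0\le\rho\le S^2$,

$$\beta_l=\gamma_l[1+O(1/l)],\qquad \frac{d\alpha_l}{d\rho},\ \frac{d\beta_l}{d\rho}=\gamma_l\,O(1/l).\tag{9}$$

**The incident waves span $\mathcal S$.** For every $l_0$, the span of the $a_{lm}$ with $l\ge l_0$ contains $\mathcal S$. To see this, let $\xi$ be orthogonal to all these vectors. Let $u_1$ be the outgoing wave radiated by our atom, that is, the $h_l$ part of (5).

The scalar wave $\langle\xi,u-u_1\rangle$ is outgoing, and it is free on $\mathcal O$ together with our atom's sphere. Its expansion about that atom terminates. It therefore continues to a free wave in all space, and so vanishes.

Thus $\langle\xi,u\rangle=\langle\xi,u_1\rangle$ in $\mathcal O$. The right side is regular at the source atom, so $\langle\xi,b_{0,lm}\rangle=0$. By (6), $\langle\xi,a_{0,lm}\rangle=0$ for large $l$. The expansion of $\langle\xi,u_1\rangle$ about the source atom therefore terminates too, and this wave also vanishes. Hence all $\langle\xi,a_{0,lm}\rangle$ are zero, and (6) gives $\langle\xi,\chi_{lm}\rangle=0$, as required.

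**The length of the spin.** Choose $l$ large and $m$ with $a=a_{lm}\neq0$, and put $b=b_{lm}$. The function

$$Q(\rho')=|b-\alpha_l(\rho')a|^2-\rho'\,|\beta_l(\rho')|^2|a|^2\tag{10}$$

involves $a$ and $b$ only through inner products, so $C$ determines it. Since $(\boldsymbol\sigma\cdot\mathbf s)^2=\rho$, we have $Q(\rho)=0$. By (8) and (9), $|b-\alpha_l(\rho')a|=O(|\gamma_l||a|)$, and therefore

$$dQ/d\rho'=-|\gamma_l|^2|a|^2[1+O(1/l)]<0\qquad\text{on }[0,S^2].$$

So $\rho$ is the only zero of $Q$, and it is simple. It follows that $C$ determines $\rho$, and that $\dot C=0$ implies $\dot\rho=0$.

**The direction of the spin.** Given $f\in\mathcal S$, choose finitely many coefficients $\kappa_{lm}$, with $l$ so large that $\beta_l\ne0$, for which $\sum\kappa_{lm}a_{lm}=f$ at the point $\theta$. Holding the coefficients fixed, define for any configuration

$$x_f=\sum\kappa_{lm}a_{lm},\qquad y_f=\sum\kappa_{lm}\frac{b_{lm}-\alpha_l(\rho)a_{lm}}{\beta_l(\rho)}=\boldsymbol\sigma\cdot\mathbf s\;x_f .\tag{11}$$

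All inner products among the $x$'s, the $y$'s and the vectors of $\mathcal S$ are determined by $C$. A second configuration with the same $C$ therefore also has $|x_f-f|^2=0$. For both configurations,

$$\langle f',y_f\rangle=\langle f',\boldsymbol\sigma\cdot\mathbf s\,f\rangle\qquad(f,f'\in\mathcal S).\tag{12}$$

By (3) their spins agree.

If instead $\dot C=0$, these inner products are stationary. Differentiating $\langle f',y_f\rangle$ at $\theta$, where $\boldsymbol\sigma\cdot\mathbf s\,f'=y_{f'}$, gives

$$0=\langle f',\boldsymbol\sigma\cdot\dot{\mathbf s}\,f\rangle+\langle y_{f'},\dot x_f\rangle .$$

Because $x_f-f$ vanishes at $\theta$, the last term is the derivative of $\langle y_{f'},x_f-f\rangle$, which is zero. Hence $\dot{\mathbf s}=0$ by (3). This proves the claim.

In model (B) we use instead the functions $C_i(\hat R,\hat R')=\langle\Psi(\hat R),X_i\Psi(\hat R')\rangle$. The functionals that produce the $\chi_{lm}$ turn $C_i$ into $\langle f',X_if\rangle$. By (3), $C_i$ determines $X_i$, and $\dot C_i=0$ implies $\dot X_i=0$.

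### B. Coherence from the Intensity

Take a small ball $\mathcal B\subset\mathcal O$ inside the large ball. Add a weak real function $W$, supported in $\mathcal B$, either to $V$ or to $w_i$. To first order the hologram changes by $\int W(\mathbf y)K(\hat R,\mathbf y)\,d^3y$, where

$$K(\hat R,\mathbf y)=-\frac1{2\pi}\operatorname{Re}\langle\Psi(\hat R),\Phi(\hat R,\mathbf y)\,X\,u(\mathbf y)\rangle .\tag{13}$$

Here $X=1$ or $X=X_i$, respectively, and $\Phi\,e^{ikR}/4\pi R$ is the far field of a unit point source at $\mathbf y$. Both $\Phi$ and $u$ are analytic in $\mathbf y\in\mathcal O$.

For large $|\mathbf y|$, the Lippmann–Schwinger equation gives $\Phi=e^{-ik\hat R\cdot\mathbf y}+O(1/|\mathbf y|)$. Thus, uniformly in $\hat R$,

$$r\,K(\hat R,r\hat R')=-\frac1{2\pi}\operatorname{Re}\Big[e^{ikr(1-\hat R\cdot\hat R')}D(\hat R,\hat R')\Big]+O(1/r),\tag{14}$$

with $D=C$ or $D=C_i$. The distant potential acts as an interferometer, folding the wave emitted along $\hat R'$ onto the wave emitted along $\hat R$. Differences and $\theta$-derivatives of $K$ obey (14) with the corresponding differences and derivatives of $D$.

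**Lemma.** *Let $K$ be analytic in $\mathbf y\in\mathcal O$ and obey (14), with $D$ analytic and not identically zero. Then the functions $\int WK\,d^3y$ span an infinite-dimensional subspace of $L^2(\mathcal D)$.*

Suppose they lie in a finite-dimensional space $E$. Then $K(\cdot,\mathbf y)\in E$ for $\mathbf y\in\mathcal B$, and by analyticity for all $\mathbf y\in\mathcal O$. Choose $\hat R'$ with $D(\cdot,\hat R')\not\equiv0$, and let $r\to\infty$ in (14). By the Riemann–Lebesgue lemma these functions tend weakly to zero, while their squared norms tend to $(8\pi^2)^{-1}\int_{\mathcal D}|D|^2>0$. In a finite-dimensional space this is impossible, which proves the Lemma.

The Lemma also holds for corrections symmetrized over $C_{nv}$, with $\mathcal O$ invariant. The kernel is then a sum $\sum_GK_G(\hat R,G\mathbf y)$ over the group. Each term obeys (14) with its own $D_G$, and the identity contributes $D$. (In model (B), $G$ also permutes the profiles.) Choose $\hat R'$ off the mirror planes and off the equator, so that $G\hat R'\ne\pm G'\hat R'$ for $G\ne G'$. All cross terms in the squared norm then oscillate away, and the limit is again positive.

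### C. Completeness

To treat distant and nearby pairs of configurations together, let $p=(\theta,e,t)$, with $e$ a unit vector in $\mathbb R^d$ and $t$ real, and put

$$F_p=\int_0^1 e\cdot\nabla_\theta I_{\theta+\tau te}\,d\tau .\tag{15}$$

This equals $(I_{\theta+te}-I_\theta)/t$ for $t\neq0$, and the directional derivative for $t=0$. The points $p$ form a manifold of dimension $2d$. Those with $t\ge0$ and $\theta,\theta+te\in\Theta$ form a compact set $\mathcal P$.

Condition (7) holds exactly when $F_p\not\equiv0$ for every $p\in\mathcal P$. Since $F_p$ is continuous in $p$ and in the background, the complete backgrounds form an open set.

Now take a background with a vacuum channel, and fix $p\in\mathcal P$. By Subsection A, the difference quotient or derivative of $C$, or in model (B) of some $C_i$, is not zero. By the Lemma, the first variation of $F_p$ has infinite rank. We can therefore choose $2d+1$ directions and $2d+1$ corrections for which the Jacobian of the values $F_p(\hat R_1),\dots,F_p(\hat R_{2d+1})$ with respect to the strengths of the corrections is invertible. It stays invertible for nearby $p$ and nearby backgrounds.

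Cover $\mathcal P$ by finitely many such neighborhoods, and let $\mathcal W$ be the span of all the corrections used. In each neighborhood, for small $W\in\mathcal W$, the pairs $(p,W)$ at which the $2d+1$ values vanish form a manifold of dimension

$$2d+\dim\mathcal W-(2d+1)=\dim\mathcal W-1 .$$

Its projection on $\mathcal W$ has measure zero. For all other small $W$, no $F_p$ vanishes identically. This proves (b).

Any background can be given a vacuum channel by setting it to zero on thin shells and connecting tubes, symmetrically if required. This changes it arbitrarily little in $L^2$. Together with (b) and openness, this proves (a).

For (c), let $n_0=2d+1$. Each $F_p$ is a nonzero analytic function of $\hat R$. Each of its zeros is therefore a regular zero of $F_p$ or of one of its angular derivatives. Hence the points $(p,\hat R_1,\dots,\hat R_{n_0})$ with $p\in\mathcal P$ and all $F_p(\hat R_\mu)=0$ lie in countably many manifolds of dimension $2d+n_0<2n_0$. Their projections on $\mathcal D^{n_0}$ have measure zero. For any other choice of directions, the vector of values is nonzero throughout $\mathcal P$, and compactness gives the inequality.

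## IV. An Example with $C_{4v}$ Symmetry

Place four equivalent neighbors at azimuths $0$, $\pi/2$, $\pi$ and $3\pi/2$, and let unpolarized light arrive along the fourfold axis $\hat z$. The vortex $\mathbf s_i\propto\hat z\times\mathbf r_i$ is invariant under the whole group, and so is its hologram. Every projected spin hologram of Ref. [3] vanishes for it.

For a generic $C_{4v}$ background, Result 1 gives all twelve spin components, the vortex included, from 25 intensities. In model (B), 33 intensities give the twelve components and the four charges as well. The vortex is thus distinguished from a symmetric change of charge. The symmetric version of (a) is needed here, because symmetric backgrounds are not generic among all backgrounds.

Some backgrounds must be excluded. Take a single spherical neighbor on the beam axis, with its spin along that axis and no other potential outside the two spheres. The hologram is axially symmetric. A reflection in a plane containing the axis therefore leaves it unchanged, yet reverses the spin. So $\mathbf s$ and $-\mathbf s$ give identical holograms to all orders. By (b), an arbitrarily weak correction removes the ambiguity, even one that keeps $C_{4v}$ symmetry.

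## V. Extracting the Spins in Closed Form

Result 1 says that a least-squares fit to exact data has a unique, nondegenerate global minimum. For a $p_{1/2}$ level and one pure polarization, no fit is needed. A linear polarization $\hat z$ can be synthesized by adding the holograms for unpolarized beams along $\hat x$ and $\hat y$ and subtracting the one for a beam along $\hat z$.

Let $V$ be any known charge potential in the large ball, with $\operatorname{Im}V\le0$. Let the unknown part of the Hamiltonian act in finitely many real orbitals $\varphi_L$, grouped into blocks such as the $d$ waves of one atom. Each block contributes

$$\sum_{L,L'}|\varphi_L\rangle\,\mu_{LL'}\,X\,\langle\varphi_{L'}|,\qquad X=q+\boldsymbol\sigma\cdot\mathbf m .\tag{16}$$

The matrix $\mu$ is known and may be anisotropic. The unknowns are a complex number $q$ and a vector $\mathbf m$, which is a complex multiple of the real spin vector. Nonlocal and absorptive exchange are thus allowed.

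The two $p_{1/2}$ spinors are the columns of $\phi(r)\,\boldsymbol\sigma\cdot\mathbf x$. So $u$ is a $2\times2$ matrix, and

$$J=\sum_{b=1}^3\varphi_b\sigma_b,\qquad \varphi_b=(\hat\epsilon\cdot\mathbf x)\,x_b\,\phi(r).$$

Let $\alpha$ run over all $M$ labels $b$ and $L$. We assume that the $\varphi_\alpha$ are supported in a smaller concentric ball, and that their Fourier transforms on the sphere of radius $k$ are linearly independent.

Let $g_\alpha$ be the outgoing wave radiated by $\varphi_\alpha$ in the potential $V$ alone, and $\psi_\alpha$ its far field. Any outgoing solution then has the form

$$u=\sum_\alpha g_\alpha B_\alpha,\qquad B_b=\sigma_b,\qquad B_L=Xz_L,\qquad z_L=-\sum_{L',\alpha}\mu_{LL'}\langle\varphi_{L'}|g_\alpha\rangle B_\alpha .\tag{17}$$

All the multiple scattering by the unknown atoms is contained in the $2\times2$ matrices $B_L$. The hologram is

$$I(\hat R)=\sum_{\alpha\beta}\Gamma_{\alpha\beta}\,\psi^*_\alpha(\hat R)\psi_\beta(\hat R),\qquad\Gamma_{\alpha\beta}=\operatorname{Tr}B_\alpha^\dagger B_\beta .\tag{18}$$

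Write $B_L=B_L^0+\boldsymbol\sigma\cdot\mathbf B_L$ and $z_L=z^0_L+\boldsymbol\sigma\cdot\mathbf z_L$. For each block, let $\mathsf Y$ and $\mathsf Z$ be the three-row matrices whose columns are the $\mathbf B_L$ and the $\mathbf z_L$.

**Result 2.** *(a) For an open dense set of $V$, also within each $C_{nv}$ class, the $M^2$ products $\psi_\alpha^*\psi_\beta$ are linearly independent on $\mathcal D$. Any line segment of potentials with one end in this set has only finitely many points outside it.*

*(b) For such $V$, a linear filter that is independent of the unknowns gives $\mathsf Y$ and $\mathsf Z$. Every block with $\operatorname{rank}\mathsf Z=3$ then has its $q$ and $\mathbf m$ given by Eq. (21).*

*(c) If $\operatorname{rank}\mu\ge3$, the rank condition holds for an open dense set of $V$ (no symmetry imposed) and almost all values of the unknowns.*

**The filter.** The Gram determinant of the products is a real-analytic function on the convex set of admissible $V$. For (a) it is enough to find one $V$ where it is nonzero.

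Start from $V=0$, where the $\psi_\alpha$ are independent. Suppose the products obey a relation $\sum\Gamma_{\alpha\beta}\psi_\alpha^*\psi_\beta=0$, in which we may take $\Gamma\ne0$ Hermitian. The first variation of its left side under a correction $W$ obeys (14), with

$$D=\sum\Gamma_{\alpha\beta}\psi^*_\alpha(\hat R)\psi_\beta(\hat R')\not\equiv0 .$$

By the Lemma, some $W$ in a small ball outside the orbitals, symmetrized if required, gives a variation outside the span of the products.

Add $\varepsilon W$ to $V$, and divide the left side of the relation by $\varepsilon$. As $\varepsilon\to0$, this function and a basis chosen from the old products tend to independent limits. For small $\varepsilon\ne0$ the span has therefore gained a dimension, and the $\psi_\alpha$ remain independent. Repeat with disjoint small balls, so that the vacuum stays connected. After finitely many steps no relation is left, which proves (a).

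Let $\Delta_{\alpha\beta}(\hat R)$ be the functions dual to the products, found by inverting their Gram matrix. Then

$$(\mathbf B_L)_b=\tfrac12\Gamma_{bL}=\tfrac12\int_{\mathcal D}\Delta_{bL}(\hat R)\,I(\hat R)\,d\Omega .\tag{19}$$

This filter takes the place of the symmetry projectors. It removes the twin image and the self-interference exactly. The coefficients in (17) are scalars, so the $\mathbf z_L$ follow linearly from the $\mathbf B_L$.

**The spins.** The vector part of $B_L=Xz_L$ reads

$$\mathbf B_L=q\,\mathbf z_L+i\,\mathbf m\times\mathbf z_L+z_L^0\,\mathbf m .$$

If $\mathsf Z$ has a right inverse $\mathsf Z^+$, then

$$\mathsf T\equiv\mathsf Y\mathsf Z^+=q\,\mathbb 1+i[\mathbf m]_\times+\mathbf m\,\mathbf v^{T}.\tag{20}$$

Here $[\mathbf m]_\times\mathbf x=\mathbf m\times\mathbf x$. The vector $\mathbf v$ contains the scalar parts $z_L^0$, which we have not determined and shall not need.

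Suppose $\mathbf m=\gamma\,\mathbf e\neq0$, with $\mathbf e$ a real unit vector. Then $\mathbf e$ is an eigenvector of $\mathsf T$, and it gives the only real eigendirection. Indeed, if $\mathbf x$ is a real eigenvector with eigenvalue $\lambda$, its part $\mathbf x_\perp$ perpendicular to $\mathbf e$ satisfies $i\gamma\,\mathbf e\times\mathbf x_\perp=(\lambda-q)\mathbf x_\perp$. The two sides lie along perpendicular real vectors, so both vanish and $\mathbf x_\perp=0$.

Define $\boldsymbol\kappa$ by $\mathsf T-\mathsf T^T=2i[\boldsymbol\kappa]_\times$. Then $\boldsymbol\kappa=\mathbf m+\mathbf v\times\mathbf m/2i$, and hence

$$\boxed{\ \mathbf m=(\boldsymbol\kappa\cdot\mathbf e)\,\mathbf e,\qquad q=\tfrac12\big(\operatorname{tr}\mathsf T-\mathbf e^T\mathsf T\mathbf e\big),\ }\tag{21}$$

where $\mathbf e$ is the real unit eigenvector of $\mathsf T$. If $\mathbf m=0$, then $\mathsf T=q\mathbb 1$ and (21) holds with any $\mathbf e$. This proves (b).

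For the vortex of Section IV, the atom at azimuth $0$ has $\mathbf m$ along $\hat y$. Its charge appears as $\mathsf T_{xx}=\mathsf T_{zz}=q$, and its spin as $\mathsf T_{xz}=-\mathsf T_{zx}=im_y$.

**The rank condition.** The rank of $\mathsf Z$ can be read from the filtered data. To prove (c), set all $X=0$, so that $\mathsf Z_{bL}=-\sum_{L'}\mu_{LL'}\langle\varphi_{L'}|g_b\rangle$, and start again from $V=0$.

If $\operatorname{rank}\mathsf Z<3\le\operatorname{rank}\mu$, there are vectors $\xi\neq0$ and $\lambda$ with $\xi^T\mathsf Z=0$, $\mathsf Z\lambda=0$ and $\lambda^T\mu\ne0$. The Green function of $V$ is symmetric, so the first variation of $\xi^T\mathsf Z\lambda$ is

$$\int W\,\Big(\sum_b\xi_bg_b\Big)\Big(\sum_{L}(\lambda^T\mu)_Lg_L\Big)\,d^3y .$$

Both factors are nonzero analytic functions in the vacuum. Some $W$ therefore makes the integral nonzero, and a small multiple of it raises the rank. After at most three steps, a $3\times3$ minor of $\mathsf Z$ is nonzero. That minor is analytic in $V$ and rational in the unknowns, and (c) follows.

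## VI. Note on Adatom Sources

Results 1 and 2 exclude a thin set of backgrounds. For adatoms this exclusion can be replaced by a geometrical condition, if we neglect rescattering by the source atom, as Ref. [3] does.

Let the neighbors be spherical atoms at known positions $\mathbf r_i$, scattering in partial waves $l\le l_{\max}$. Their scattering matrices $t_{i,l}=q+\boldsymbol\sigma\cdot\mathbf m$ are unknown, with $q$ and $\mathbf m$ as in (16). We keep all orders of scattering among them. For $p_{1/2}$ emission and polarization along axis $a$,

$$\Psi_a=\sum_b(\hat R_a\hat R_b+c'\delta_{ab})\sigma_b+\sum_ie^{-ik\hat R\cdot\mathbf r_i}P_{ia}(\hat R).\tag{22}$$

Here $c'$ is the $s$–$d$ mixing parameter of Ref. [3], and the $P_{ia}$ are matrix polynomials of degree at most $l_{\max}$. Nine polarizations, six linear and three circular, give the Hermitian matrix $I_{aa'}=\operatorname{Tr}\Psi_a^\dagger\Psi_{a'}$. Suppose that

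$$\mathbf r_i\neq-\mathbf r_{i'},\qquad\mathbf r_i\neq\mathbf r_{i'}-\mathbf r_{i''}\qquad\text{for all }i,i',i''.\tag{23}$$

For an adatom above equidistant layers, this holds whenever its height is not a multiple of the layer spacing.

**Result 3.** *Assume (23) and $c'\ne0,-1$. Then the $I_{aa'}$ on $\mathcal D$, at one energy, determine in closed form every $t_{i,l}$ for which the vector parts of the incident coefficients $a_{i,lm}$ span $\mathbb C^3$.*

The functions $e^{-ik\hat R\cdot\mathbf r}Y_{lm}(\hat R)$ are the far fields of point multipoles at $\mathbf r$. By analyticity and Rellich's lemma they are linearly independent on $\mathcal D$. So the polynomial multiplying each exponential in $I_{aa'}$ can be found by linear algebra.

Condition (23) says that no twin or self-interference term carries the exponential $e^{-ik\hat R\cdot\mathbf r_i}$, much as in off-axis holography [12]. Its coefficient is therefore exactly

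$$2\sum_b(\hat R_a\hat R_b+c'^*\delta_{ab})\,(\mathbf P_{ia'})_b ,\tag{24}$$

where $\mathbf P$ is the vector part of $P$. The matrix in parentheses has eigenvalues $c'^*$, $c'^*$ and $1+c'^*$, so it can be inverted. This gives the vector parts of all the outgoing coefficients $b_{i,lm}$.

Free propagation does not act on spin, so the vector parts of all the $a_{i,lm}$ follow. Finally $b_{i,lm}=t_{i,l}a_{i,lm}$ is solved by (20) and (21), with the columns labeled by $m$ and the polarization. This proves Result 3.

The spanning condition can be checked from the data. For weak, distant scatterers the three polarizations give columns proportional to those of the invertible matrix $\hat r_i\hat r_i^T+c'\mathbb 1$. The condition holds there, and by analyticity it holds for almost all positions and scattering matrices.

## VII. Conclusions

The intensity hologram from a spin-orbit split level generically contains the whole spin structure of the neighborhood. One energy, one unpolarized beam and any cone of detector directions are enough. This remains true with arbitrarily strong multiple scattering, at sites without symmetry, and for the totally symmetric modes that projection cannot reach. For $p_{1/2}$ emission, each spin axis appears as the real eigenvector of a $3\times3$ matrix built from filtered intensities.

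These results have limits. They concern a finite cluster around one nonmagnetic source site, with static average spins, normalized intensities, and no spin-orbit scattering in the continuum. Result 1 does not decide whether a particular background is complete, although the determinant in Result 2 can be evaluated for any given potential. We have not estimated the constant in (7) or the conditioning of the filters, which may be poor for large clusters or narrow cones. Such estimates would be needed to predict counting times.

## Appendix

We derive (9). Let $U(r)$ be a square-integrable complex potential supported in $r\le a$, so that $\int r|U|\,dr<\infty$. The radial wave $\eta_l$, equal to $j_l+t_lh_l$ outside, satisfies

$$\eta_l(r)=j_l(kr)-ik\int_0^aj_l(kr_<)h_l(kr_>)U(r')\eta_l(r')\,r'^2dr',\qquad t_l=-ik\int_0^a j_lU\eta_l\,r^2dr .\tag{A1}$$

Uniformly for $0<x\le ka$,

$$j_l(x)=\frac{x^l}{(2l+1)!!}\,[1+O(1/l)],\qquad h_l(x)=-i\,\frac{(2l-1)!!}{x^{l+1}}\,[1+O(1/l)].$$

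In the equation for $\eta_l/j_l$, the kernel is therefore bounded by $2r'|U(r')|/(2l+1)$ for large $l$, both for $r'<r$ and for $r'>r$. The Neumann series converges in the supremum norm and gives $\eta_l=j_l[1+O(1/l)]$ uniformly in $r$.

For the source atom, $v_0$ takes its values in one quadrant of the complex plane. Hence $|\int v_0j_l^2r^2dr|\ge2^{-1/2}\int|v_0|j_l^2r^2dr>0$, and (A1) gives $t_{0,l}\neq0$ for large $l$.

For a magnetic atom take $U=V+\lambda w$, with $\lambda$ complex and $|\lambda|\le2S$. The Wronskian of the two radial equations gives

$$t_l(\lambda)-t_l(0)=-ik\lambda\int\eta_l(\lambda)\,w\,\eta_l(0)\,r^2dr=\gamma_l\lambda\,[1+O(1/l)],\qquad\gamma_l=-ik\int w\,j_l^2\,r^2dr .\tag{A2}$$

Since $w\ge0$ is not identically zero, $\gamma_l\ne0$. The coefficients in (8) are

$$\alpha_l=\frac{t_l(\sqrt\rho)+t_l(-\sqrt\rho)}2,\qquad\beta_l=\frac{t_l(\sqrt\rho)-t_l(-\sqrt\rho)}{2\sqrt\rho}.$$

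For large $l$ they are analytic in the disk $|\rho|\le4S^2$. There (A2) shows that $\alpha_l-t_l(0)$ and $\beta_l-\gamma_l$ are both $\gamma_lO(1/l)$. Cauchy's estimate on $[0,S^2]$ then gives (9).
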